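# Pulling back call-by-push-value fibrations: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azevedo de Amorim, Kura and Saville showed that the pullback of a call-by-push-value (CBPV) fibration along a lax first-order morphism of models exists and is again a CBPV fibration. We give a short, complete proof. Every right adjoint in the pullback comes from one observation about hom-sets of ordinary categories, and the universal property reduces to cancelling an isomorphism.

## 1. Previous work and what is new

The theorem is [1, Theorem V.1]. It extends change-of-base results of Hermida [4] for cartesian closed categories and Katsumata [5] for strong monads. A related result for adjunctions is due to Nishizawa, Katsumata and Komorida [9]. More recently, Schaefer, He and New [10] proved reindexing theorems for displayed universal properties, and Bond and New [2] constructed particular glued CBPV models. I know of no proof of the full theorem other than the one outlined in [1].

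That proof lifts both adjoints and both comparison cells, as an instance of a theorem on pullbacks in 2-categories of lax transformations. It also uses:

- limits in a 2-Grothendieck construction;
- a characterisation of internal fibrations;
- preservation of pullbacks and fibrations by the 2-functor $\mathsf{self}$;
- a separate argument, adapted from [5], for products and powers.

We construct the same model without this machinery. There are two simplifications.

1. **The thunk functor $U$ is treated as a universal property.** A lax morphism is determined by its comparison cell for $F$, which is invertible and subject to no axiom beyond naturality. So we never verify triangle identities or unit and counit axioms in the pullback. The pullback's universal property does not involve $U$ at all.
2. **One lemma about ordinary categories handles five connectives.** Lemma 3 gives value products, sums, computation products, powers and $U$.

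The proof also shows that the bifibration hypothesis, imposed in [1] for the sake of sums, is unnecessary (Section 5).

The ingredients are classical. Lemma 1 is the mate calculation familiar from doctrinal adjunction [6]. Lemma 2 is one direction of a proposition in [1, §IV-B], proved here by the argument behind the Chevalley criterion [3, 11]. Taking cartesian lifts of comparison maps is the method of [4, 5].

No result of [1] is used. We assume only elementary category theory and the mate bijection, stated below. We do not treat the opfibration and arbitrary-shape variants also discussed in [1].

## 2. The statement

We recall the definitions of [1], which build on Levy's [8].

**Locally indexed categories.** Let $\mathbb C$ be a category with finite products, whose objects we call *values*. A *locally $\mathbb C$-indexed category* $\mathcal C$ consists of categories $\mathcal C_c$ for $c\in\mathbb C$, all with the same objects, and identity-on-objects functors $(-)\triangleleft\rho:\mathcal C_c\to\mathcal C_{c'}$, strictly functorial in $\rho:c'\to c$. An arrow over a terminal value is *global*. We silently reindex global arrows to any index.

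These form a 2-category $\mathbf{LInd}$.

- A 1-cell $f:\mathcal C\to\mathcal D$ consists of a functor $f:\mathbb C\to\mathbb D$ preserving finite products, and functors $\mathcal C_c\to\mathcal D_{fc}$ that agree on objects and commute with reindexing.
- A 2-cell $\sigma:f\Rightarrow g$ consists of a natural transformation $\sigma_c:fc\to gc$ on values, and global arrows $\sigma_A:fA\to gA$, such that $\sigma_B\circ fk=(gk\triangleleft\sigma_c)\circ\sigma_A$ for all $k\in\mathcal C_c(A,B)$.

Preservation is up to isomorphism unless called strict. Vertical composition of 2-cells is written with a dot.

The locally indexed category $\mathsf{self}\,\mathbb C$ has hom-sets $(\mathsf{self}\,\mathbb C)_c(a,b)=\mathbb C(c\times a,b)$, so its global arrows are the arrows of $\mathbb C$. A product-preserving functor $f$ acts on it by $k\mapsto fk\circ\langle f\pi_1,f\pi_2\rangle^{-1}$, and a natural transformation acts by its components. We use the same letters for these induced cells.

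**Models.** A *model* consists of a distributive category $\mathbb C$ and a locally $\mathbb C$-indexed category $\mathcal C$ with the following structure.

- **(M1) Finite products.** There are global cones $\pi_i:\prod_jB_j\to B_i$ that are product cones in every $\mathcal C_c$.
- **(M2) Powers.** There are arrows $\mathrm{ev}\in\mathcal C_c(c\Rightarrow B,B)$ such that $k\mapsto(\mathrm{ev}\triangleleft\pi_2)\circ(k\triangleleft\pi_1)$ is a bijection $\mathcal C_b(A,c\Rightarrow B)\to\mathcal C_{b\times c}(A,B)$.
- **(M3) Sums.** Each presheaf $\mathcal C_{(-)}(A,B)$ sends finite coproducts to products.
- **(M4) Adjunction.** There is an adjunction $F:\mathsf{self}\,\mathbb C\rightleftarrows\mathcal C:U$ in $\mathbf{LInd}$, where $F,U,\eta,\varepsilon$ have identity value parts.

In [1], (M3) is stated for the cocones $a\times b_i\to a\times\sum_j b_j$. This is equivalent, because $\mathbb C$ is distributive.

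**Morphisms.** A *morphism* $h:\mathcal C\to\mathcal D$ of models is a 1-cell that preserves finite coproducts of values and the products (M1). It is equipped with 2-cells $\alpha:hF\Rightarrow Fh$ and $\beta:hU\Rightarrow Uh$, with identity value parts, such that
$$U\alpha\cdot\beta F\cdot h\eta=\eta h,\qquad \varepsilon h\cdot F\beta\cdot\alpha U=h\varepsilon. \tag{1}$$
It need not preserve powers. Composition is given by $\alpha^{hf}=\alpha^hf\cdot h\alpha^f$, and likewise for $\beta$. A 2-cell between morphisms is a 2-cell $\sigma:h\Rightarrow h'$ of $\mathbf{LInd}$ such that
$$\alpha'\cdot\sigma F=F\sigma\cdot\alpha,\qquad \beta'\cdot\sigma U=U\sigma\cdot\beta. \tag{2}$$
This defines the 2-category $\mathbf{CBPV}^{\mathrm{fo}}_{\mathrm{lx}}$. A morphism is *strict* if $\alpha$ and $\beta$ are identities and it strictly preserves the chosen products, coproducts and powers.

**Fibrations.** A 1-cell $p:\mathcal E\to\mathcal D$ is a *fibration in $\mathbf{LInd}$* if every functor $\mathbf{LInd}(\mathcal X,p)$ is a fibration and cartesian 2-cells are stable under precomposition with 1-cells. A *CBPV fibration* is a strict morphism that is a fibration in $\mathbf{LInd}$ and whose value part is a bifibration.

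> **Theorem.** Let $p:\mathcal E\to\mathcal D$ be a CBPV fibration and let $(h,\alpha,\beta):\mathcal C\to\mathcal D$ be a morphism. Then there is a pullback in the 2-category $\mathbf{CBPV}^{\mathrm{fo}}_{\mathrm{lx}}$
> $$\begin{array}{ccc}\mathcal P&\xrightarrow{\ r\ }&\mathcal E\\ {\scriptstyle q}\big\downarrow&&\big\downarrow{\scriptstyle p}\\ \mathcal C&\xrightarrow{\ h\ }&\mathcal D\end{array}$$
> in which $q$ is a CBPV fibration. If $p$ is split, so is $q$.

## 3. Three lemmas

The first two lemmas unpack the definitions of morphism and fibration.

**Lemma 1.** *Given $\alpha$, a cell $\beta$ satisfying (1) exists if and only if $\alpha$ is invertible, and it is then unique. The two equations in (2) are equivalent.*

*Proof.* The mate correspondence [7, §2] is a bijection between 2-cells $\lambda:Ff\Rightarrow gF$ and $\beta:fU\Rightarrow Ug$. It is characterised by either of the equations
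$$U\lambda\cdot\eta f=\beta F\cdot f\eta,\qquad g\varepsilon\cdot\lambda U=\varepsilon g\cdot F\beta.$$
In terms of the mate $\lambda$ of $\beta$, the equations (1) read $U(\alpha\cdot\lambda)\cdot\eta h=\eta h$ and $h\varepsilon\cdot(\lambda\cdot\alpha)U=h\varepsilon$. By the triangle identities, they say exactly that $\lambda=\alpha^{-1}$.

The first equation of (2) is therefore equivalent to $\sigma F\cdot\lambda=\lambda'\cdot F\sigma$. By interchange, the mates of these two sides are $U\sigma\cdot\beta$ and $\beta'\cdot\sigma U$. ∎

**Lemma 2.** *Let $p:\mathcal E\to\mathcal D$ be a fibration in $\mathbf{LInd}$. Every global arrow $\theta:A\to pY$ has a global lift $\bar\theta:\theta^*Y\to Y$ that is cartesian for every functor $\mathcal E_e\to\mathcal D_{pe}$.*

*Proof.* Let $\mathcal K$ be the locally $\mathbb E$-indexed category whose objects are all such pairs $\kappa=(\theta,Y)$. An arrow $\kappa\to\kappa'$ over $e$ is a pair $u\in\mathcal D_{pe}(A,A')$, $v\in\mathcal E_e(Y,Y')$ with $\theta'\circ u=pv\circ\theta$. There are projections $\mathrm{dom}:\mathcal K\to\mathcal D$ and $\mathrm{cod}:\mathcal K\to\mathcal E$, and an inclusion $J:\mathcal E\to\mathcal K$ with $JX=(1_{pX},X)$.

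The arrows $\theta$ form a 2-cell $\mathrm{dom}\Rightarrow p\,\mathrm{cod}$. Let $\chi:R\Rightarrow\mathrm{cod}$ be a cartesian lift of it. Then $\chi J$ is cartesian over an identity, so it is invertible.

We may assume that $\chi J=1$, and hence $RJ=1$. Indeed, let the family $\iota$ agree with $\chi$ on values and on the objects $JX$, and be the identity on all other objects. Replace $R$ by the 1-cell $s\mapsto\iota_{\kappa'}\circ(Rs\triangleleft\iota_e^{-1})\circ\iota_\kappa^{-1}$, and replace $\chi$ by $\chi\cdot\iota^{-1}$. Since $p\iota=1$, this is still a cartesian lift.

The arrows $\xi_\kappa=(1,\chi_\kappa):JR\kappa\to\kappa$ form a 2-cell $\xi:JR\Rightarrow1$ with $\xi J=1$. We have $pR\xi=1$ and $\chi\cdot R\xi=\mathrm{cod}\,\xi\cdot\chi JR=\chi$. Since $\chi$ is cartesian, $R\xi=1$.

Put $\bar\theta=\chi_\kappa$. To say that $\bar\theta$ is cartesian at $e$ is to say that every $s\in\mathcal K_e(JX,\kappa)$ equals $\xi_\kappa\circ Jw$ for a unique $w\in\mathcal E_e(X,R\kappa)$. The arrow $w=Rs$ works, since $\xi_\kappa\circ JRs=s\circ\xi_{JX}=s$. Conversely, applying $R$ to $\xi_\kappa\circ Jw=s$ gives $w=Rs$. ∎

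The third lemma concerns ordinary categories. Let $\mathsf P$ be the pullback of functors $\mathsf C\xrightarrow{h}\mathsf D\xleftarrow{p}\mathsf E$, with projections $q,r$. If $\theta:hB\to pY$ has a cartesian lift $\bar\theta:\theta^*Y\to Y$, write
$$[\theta]=(B,\theta^*Y)\in\mathsf P.$$
Recall that $\bar\theta$ is invertible whenever $\theta$ is.

**Lemma 3 (transposition).** *Fix $Z\in\mathsf P$ and maps of sets $S_C\xrightarrow{h}S_D\xleftarrow{p}S_E$. Suppose we have bijections*
$$\mathsf C(qZ,B)\cong S_C,\qquad \mathsf D(hqZ,pY)\cong S_D,\qquad \mathsf E(rZ,Y)\cong S_E,$$
*all written $k\mapsto k^\flat$, such that*
$$(\theta\circ hu)^\flat=h(u^\flat),\qquad (pv)^\flat=p(v^\flat). \tag{3}$$
*Then $w\mapsto\big((qw)^\flat,(\bar\theta\circ rw)^\flat\big)$ is a bijection $\mathsf P(Z,[\theta])\to S_C\times_{S_D}S_E$.*

*Proof.* Since $\bar\theta$ is cartesian, $w\mapsto(qw,\bar\theta\circ rw)$ is a bijection onto the pairs $(u,v)$ with $\theta\circ hu=pv$. By (3), this equation is equivalent to $h(u^\flat)=p(v^\flat)$. ∎

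## 4. Proof of the theorem

Form the pullbacks of ordinary categories
$$\mathbb P=\mathbb C\times_{\mathbb D}\mathbb E,\qquad \mathcal P_{(c,e)}=\mathcal C_c\times_{\mathcal D_{hc}}\mathcal E_e,$$
with componentwise reindexing and projections $q,r$. An arrow is invertible exactly when both of its components are. Lifts of value arrows come from the bifibration $p$, and lifts of global arrows come from Lemma 2.

### Step 1. Products

Given finitely many objects $(B_i,Y_i)$ of $\mathbb P$, take
$$\theta=\langle h\pi_i\rangle_i:\ h\textstyle\prod_iB_i\to\prod_ihB_i=p\prod_iY_i,\qquad k^\flat=(\pi_i\circ k)_i.$$
Condition (3) holds because $\pi_i\circ\theta=h\pi_i$ and $p\pi_i=\pi_i$. By Lemma 3, $[\theta]$ is a product with projections $(\pi_i,\pi_i\circ\bar\theta)$.

The functor $q$ preserves this product strictly. The functor $r$ preserves it because $\theta$, and hence $\bar\theta$, is invertible.

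The same argument applies in every $\mathcal P_x$, with the same global $\theta$ and $\bar\theta$ for all $x$. This gives (M1) and its preservation by $q$ and $r$.

### Step 2. Sums

By the dual argument, $\mathbb P$ has finite coproducts, preserved by $r$ and strictly by $q$. Up to isomorphism, $q$ and $r$ therefore send the distributivity maps of $\mathbb P$ to those of $\mathbb C$ and $\mathbb E$. So these maps are invertible, and $\mathbb P$ is distributive.

The presheaf $\mathcal P_{(-)}(Z,Z')$ is the pullback of
$$\mathcal C_{q(-)}(qZ,qZ')\longrightarrow\mathcal D_{hq(-)}(hqZ,hqZ')\longleftarrow\mathcal E_{r(-)}(rZ,rZ').$$
All three presheaves send finite coproducts to products, so their pullback does too. This is (M3).

### Step 3. Powers

Given a value $x=(c,e)$ and an object $(B,Y)$ of $\mathcal P$, let
$$\theta:h(c\Rightarrow B)\to(hc\Rightarrow hB)=p(e\Rightarrow Y)$$
be the global arrow with $\mathrm{ev}\circ\theta=h(\mathrm{ev})$.

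Fix a value $y$. The images of $y\leftarrow y\times x\to x$ in $\mathbb C$, $\mathbb D$ and $\mathbb E$ are product cones. Since (M2) holds for any choice of product cone, these cones give three bijections $k^\flat=(\mathrm{ev}\triangleleft\pi_2)\circ(k\triangleleft\pi_1)$. Condition (3) holds because $\mathrm{ev}\circ\theta=h(\mathrm{ev})$ and $p(\mathrm{ev})=\mathrm{ev}$.

Lemma 3, applied to $\mathcal P_y$, gives a bijection
$$\mathcal P_y(Z,[\theta])\cong\mathcal P_{y\times x}(Z,(B,Y)).$$
It is the map in (M2) for the evaluation arrow $(\mathrm{ev},\mathrm{ev}\circ\bar\theta)$. So $\mathcal P$ has powers, and $q$ preserves them strictly.

### Step 4. The functor $F$

For a value $x=(c,e)$, the arrow $\alpha_c:hFc\to Fhc=pFe$ is invertible by Lemma 1. Put $Fx=[\alpha_c]$, and write $\bar\alpha_x:rFx\to Fe$ for the invertible lift.

For an arrow $w:x\to x'$ of $\mathsf{self}\,\mathbb P$, at any index, put
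$$Fw=\big(Fqw,\ \bar\alpha_{x'}^{-1}\circ Frw\circ\bar\alpha_x\big). \tag{4}$$
The two components have the same image in $\mathcal D$, by naturality of $\alpha$. Conjugation by global isomorphisms respects identities, composition and reindexing. So $F:\mathsf{self}\,\mathbb P\to\mathcal P$ is a 1-cell, and
$$qF=Fq,\qquad \bar\alpha:rF\cong Fr,\qquad p\bar\alpha=\alpha q. \tag{5}$$

### Step 5. Its right adjoint

Fix values $y$ and $x=(c,e)$. An arrow $y\times x\to z$ of $\mathbb P$ is a compatible pair of arrows out of $q(y\times x)=qy\times c$ and $r(y\times x)\cong ry\times e$. The latter isomorphism lies over the canonical one, $h(qy\times c)\cong hqy\times hc$. Hence $(\mathsf{self}\,\mathbb P)_y$ is the pullback of
$$(\mathsf{self}\,\mathbb C)_{qy}\longrightarrow(\mathsf{self}\,\mathbb D)_{hqy}\longleftarrow(\mathsf{self}\,\mathbb E)_{ry}.$$
Cartesian arrows of $\mathbb E$ remain cartesian here, because $(\mathsf{self}\,\mathbb E)_{ry}(a,-)=\mathbb E(ry\times a,-)$ and $p$ preserves products strictly. So Lemma 3 applies to this pullback.

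Given $Z=(B,Y)$ in $\mathcal P$, take $\theta=\beta_B:hUB\to UhB=pUY$, and put $UZ=[\beta_B]$. For arrows $u:c\to UB$, $k:hc\to UhB$ and $v:e\to UY$ in the three categories above, define
$$u^\flat=\varepsilon_B\circ Fu,\qquad k^\flat=\varepsilon_{hB}\circ Fk\circ\alpha_c,\qquad v^\flat=\varepsilon_Y\circ Fv\circ\bar\alpha_x.$$
Since $\alpha_c$ and $\bar\alpha_x$ are invertible, these are bijections onto $\mathcal C_{qy}(Fc,B)$, $\mathcal D_{hqy}(hFc,hB)$ and $\mathcal E_{ry}(rFx,Y)$.

The second equation of (3) holds because $p$ is strict and $p\bar\alpha_x=\alpha_c$. The first follows from naturality of $\alpha$ and (1):
$$(\beta_B\circ hu)^\flat=\varepsilon_{hB}\circ F\beta_B\circ\alpha_{UB}\circ hFu=h\varepsilon_B\circ hFu=h(u^\flat).$$

Lemma 3 now gives a bijection $(\mathsf{self}\,\mathbb P)_y(x,UZ)\cong\mathcal P_y(Fx,Z)$. By (4), it is $w\mapsto\varepsilon_Z\circ Fw$, where
$$\varepsilon_Z=\big(\varepsilon_B,\ \varepsilon_Y\circ F\bar\beta_B\circ\bar\alpha_{UZ}\big)$$
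is the image of the global identity of $UZ$.

Thus the global arrow $\varepsilon_Z$ is universal at every index. As usual, universal arrows determine an adjunction at each index: $Uk$ and $\eta_x$ are the unique solutions of $\varepsilon\circ FUk=k\circ\varepsilon$ and $\varepsilon_{Fx}\circ F\eta_x=1$. By uniqueness they commute with reindexing. This gives (M4), so **$\mathcal P$ is a model**.

By (5) and Lemma 1, $(q,1)$ and $(r,\bar\alpha)$ are morphisms, and $hq=pr$ as morphisms. Since $q\varepsilon_Z=\varepsilon_B$, equation (1) for $q$ gives $\varepsilon_B\circ F\beta^q_Z=\varepsilon_B$, so $\beta^q=1$. Together with Steps 1–3, this shows that **$q$ is strict**.

### Step 6. The universal property

By construction, a 1-cell $m:\mathcal X\to\mathcal P$ of $\mathbf{LInd}$ is a pair of 1-cells $(f,g)$ with $hf=pg$, and likewise for 2-cells. Here $m$ preserves a finite product or coproduct exactly when $f$ and $g$ do, because $q$ and $r$ preserve these and jointly reflect isomorphisms.

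Now let $f$ and $g$ be morphisms of models with $hf=pg$, so that also $\alpha f\cdot h\alpha^f=p\alpha^g$. By Lemma 1, making $m=(f,g)$ into a morphism with $qm=f$ and $rm=g$ means choosing an invertible $\alpha^m$ such that
$$q\alpha^m=\alpha^f,\qquad \bar\alpha m\cdot r\alpha^m=\alpha^g.$$
The only candidate is
$$\alpha^m=\big(\alpha^f,\ (\bar\alpha m)^{-1}\cdot\alpha^g\big).$$
This is a compatible pair, because $p$ sends its second component to $(\alpha f)^{-1}\cdot p\alpha^g=h\alpha^f$. It is invertible and has identity value part. So the mediating morphism exists and is unique.

Next let $m,m'$ be morphisms, and let $\mu=(\sigma,\tau):m\Rightarrow m'$ be a 2-cell of $\mathbf{LInd}$. By Lemma 1, $\mu$ is a 2-cell of morphisms exactly when
$$\alpha^{m'}\cdot\mu F=F\mu\cdot\alpha^m.$$
The $q$-component of this equation is $\alpha^{f'}\cdot\sigma F=F\sigma\cdot\alpha^f$. The $r$-component, composed with the isomorphism $\bar\alpha m'$, is by interchange $\alpha^{g'}\cdot\tau F=F\tau\cdot\alpha^g$. So $\mu$ is a 2-cell of morphisms exactly when $\sigma$ and $\tau$ are. Hence **the square is a pullback**, on both 1-cells and 2-cells.

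### Step 7. The fibration property

By the first paragraph of Step 6, $\mathbf{LInd}(\mathcal X,q)$ is a pullback of the ordinary fibration $\mathbf{LInd}(\mathcal X,p)$. It is therefore a fibration, and a cartesian lift of $\sigma$ is $(\sigma,\overline{h\sigma})$. Such lifts stay cartesian under precomposition, because their second components do.

On values, $q$ is a pullback of the bifibration $p$, so it is a bifibration, with lifts given by the same formula. That formula also carries a splitting of $p$ to a splitting of $q$. Hence **$q$ is a CBPV fibration**. ∎

## 5. Sums do not need a bifibration

**Corollary.** *The theorem remains true if "bifibration" is weakened to "fibration" in the definition of CBPV fibration.*

*Proof.* Apart from passing the opfibration property to $q$, we used opcartesian lifts only in Step 2. The arrows lifted there are the comparisons $\sum_ihB_i\to h\sum_iB_i$, which are invertible. Every fibration has opcartesian lifts of isomorphisms: take a cartesian lift of the inverse and invert it. ∎
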